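\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of the logarithm law]{A short proof of the logarithm law for fast mixing flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galatolo and Nisoli proved that, under superpolynomial decay of correlations, the time a typical orbit takes to cross a shrinking piece of a transverse section follows a power law, whose exponent is a dimension of the invariant measure at the section. We give a short proof which uses only the inverse function theorem, Chebyshev's inequality and the easy half of the Borel--Cantelli lemma. The same argument yields their logarithm law for geodesic flows in variable negative curvature, with no section and no computation in coordinates.
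\end{abstract}

\subjclass[2020]{37A25; 37A10; 37D40}
\keywords{Hitting time; logarithm law; shrinking target; decay of correlations; geodesic flow}
\maketitle

\section{Introduction}

Consider a $C^{1}$ flow $\Phi^{t}$ on a Riemannian manifold $M$, with an invariant Borel probability measure $\mu$. The orbit of $x$ first reaches a target $A\subset M$ at the time
\begin{equation}
\tau(x,A)=\inf\{t\geq 0:\Phi^{t}(x)\in A\}.
\end{equation}
If the flow is chaotic and the target is small, one expects this time to be inversely proportional to the size of the target. The relevant size is not $\mu(A)$, which may vanish, but the measure of the set of points that reach $A$ within unit time:
\begin{equation}\label{heur}
\tau(x,A)\sim\frac{1}{\mu\{\tau(\cdot,A)<1\}}.
\end{equation}
Statements which confirm \eqref{heur} on the logarithmic scale are known as logarithm laws. Their prototype comes from \cite{Su} and concerns excursions into cusps.

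\begin{theorem}[Sullivan]
Let $Y$ be a noncompact hyperbolic manifold of finite volume and dimension $n$, and let $p\in Y$. Then Liouville almost every unit speed geodesic $\gamma$ satisfies
\[
\limsup_{t\to\infty}\frac{\dist(p,\gamma(t))}{\log t}=\frac{1}{n-1}.
\]
\end{theorem}

Kleinbock and Margulis \cite{KM} extended this to homogeneous spaces, and Maucourant \cite{Ma} replaced the cusps by shrinking balls. Galatolo and Nisoli \cite{GN} obtained a logarithm law from the speed of mixing alone. Their hypothesis is \emph{superpolynomial decay of correlations}: for all bounded Lipschitz functions $g,h$ and all $t\geq0$,
\begin{equation}\label{decay}
\Big|\int (g\circ\Phi^{t})\,h\,d\mu-\int g\,d\mu\int h\,d\mu\Big|\leq\|g\|\,\|h\|\,\alpha(t),
\end{equation}
where $\|g\|=\sup|g|+\Lip(g)$ and $t^{\kappa}\alpha(t)\to0$ for every $\kappa>0$. We may and do take $\alpha$ non-increasing. Mixing without a rate would not be enough \cite{GP}.

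The purpose of this note is to reprove their main result, Theorem \ref{main} below. The original proof is spread over three papers. In \cite{GN} a Lipschitz function is glued together so that its sublevels are comparable to flow boxes over the targets. This reduces the problem to the discrete time theorem of \cite{G10}. That theorem is deduced, by contradiction, from a strong law of large numbers for visits to moving targets, proved in \cite{G07}. We use none of these results.

The closest earlier argument we know is that of Kelmer and Oh \cite{KO}, which builds on \cite{GK,Ke,KY}. They thicken the target along the flow, bound the measure of the orbits that miss it by an effective mean ergodic theorem, and apply the Borel--Cantelli lemma. We owe this outline to them. Their result does not contain Theorem \ref{main}. It concerns exponentially mixing geodesic flows on hyperbolic manifolds, and it assumes that the thickened targets are \emph{inner regular}, meaning that they carry smooth functions of comparable mass and controlled Sobolev norm.

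Two choices shorten the argument and make it general.
\begin{itemize}
\item For a target of size $l$, we look at the orbit only at multiples of $L=l^{-\delta}$. Any two observations are then almost uncorrelated, so there is no mean ergodic theorem to prove and no range of short times to estimate. The price is a factor $L$, which disappears from the exponent as $\delta\to0$.
\item The observable is a cutoff of the distance to the flow box. It is automatically Lipschitz, and only a lower bound on its integral is needed, which is also automatic. So there is no gluing, and no regularity of the measure to check.
\end{itemize}
Spacing out observations is a classical device of probability, and a small power is already used to separate short times from long ones in \cite{Sa,G07}. Our lower bound on the hitting time is the usual union bound, as in \cite{G10,KY}.

Section \ref{general} contains the whole proof. Sections \ref{anosov} and \ref{geodesic} recover the application of \cite{GN} to geodesic flows. There, as in \cite{GN}, the hypothesis \eqref{decay} is supplied by Liverani's theorem \cite{Li}.

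\section{Logarithm law and superpolynomial decay}\label{general}

Let $V\subset M$ be a section, that is, a $C^{1}$ hypersurface without boundary which is transverse to the flow. Given a Lipschitz function $f:M\to[0,\infty)$, define the targets and their flow boxes by
\[
B_{l}=\{v\in V:f(v)<l\},\qquad C_{\epsilon,l}=\bigcup_{0\leq t<\epsilon}\Phi^{-t}(B_{l})=\{\tau(\cdot,B_{l})<\epsilon\}.
\]
These sets are $\sigma$-compact, hence Borel. We abbreviate $C_{l}=C_{1,l}$. As in the proof given in \cite{GN}, a target is called \emph{bounded} if it lies in a compact subset of $V$. This is ordinary boundedness when $M$ is complete and $V$ is closed; see also Remark \ref{bounded}.

\begin{theorem}[{\cite[Theorem 2.1]{GN}}]\label{main}
Assume that $(\Phi^{t},\mu)$ has superpolynomial decay of correlations, that $B_{l_{0}}$ is bounded for some $l_{0}>0$, and that
\[
d=\lim_{\epsilon\to0}\lim_{l\to0}\frac{\log\mu(C_{\epsilon,l})}{\log l}\in[0,\infty]
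\]
exists. Then, for $\mu$-almost every $x$,
\begin{equation}\label{law}
\lim_{l\to0}\frac{\log\tau(x,B_{l})}{-\log l}=d.
\end{equation}
\end{theorem}

Mixing enters through the following inequality, which holds for an arbitrary set.

\begin{proposition}\label{miss}
Let $A$ be a Borel set of positive measure, let $0<r\leq1$ and $L>0$, and let $N\geq1$ be an integer. The set $E$ of points $x$ such that $\dist(\Phi^{kL}(x),A)\geq r$ for all $k=1,\dots,N$ satisfies
\[
\mu(E)\leq\frac{1}{N\mu(A)}+\frac{4\alpha(L)}{r^{2}\mu(A)^{2}}.
\]
\end{proposition}

\begin{proof}
Let $\varphi=\max\{0,1-\dist(\cdot,A)/r\}$. Then $\|\varphi\|\leq2/r$ and $m=\int\varphi\,d\mu\geq\mu(A)$. The sum $S=\sum_{k=1}^{N}\varphi\circ\Phi^{kL}$ has mean $Nm$ and vanishes on $E$. Each term has variance at most $\int\varphi^{2}d\mu\leq m$. By \eqref{decay}, two distinct terms have covariance at most $4\alpha(L)/r^{2}$. Hence
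\[
(Nm)^{2}\mu(E)\leq\Var(S)\leq Nm+4N^{2}\alpha(L)/r^{2}.\qedhere
\]
\end{proof}

Transversality turns a near miss into a hit. Fix a compact set $K\subset V$ containing $B_{l_{0}}$.

\begin{lemma}\label{near}
For all small $l$,
\begin{equation}\label{hit}
\dist(y,C_{l})<l^{2}\quad\Longrightarrow\quad\Phi^{t}(y)\in B_{2l}\ \text{ for some }|t|<2.
\end{equation}
\end{lemma}

\begin{proof}
By transversality, $\Psi(t,v)=\Phi^{-t}(v)$ is a local $C^{1}$ diffeomorphism from $\mathbb{R}\times V$ to $M$. So every point has a neighborhood which $\Psi$ maps onto a ball, with Lipschitz inverse. The parts of these neighborhoods lying over the concentric balls of half the radius form an open cover, and finitely many of them cover $[0,1]\times K$. This gives a constant $\Lambda$ with the following property. If $(s,v)\in[0,1]\times K$ and $\rho=\dist(y,\Psi(s,v))<1/\Lambda$, then $y=\Psi(t,w)$ for some $(t,w)\in\mathbb{R}\times V$ with $|t-s|+\dist(w,v)\leq\Lambda\rho$.

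Now let $l$ be small and $\dist(y,C_{l})<l^{2}$. Since $C_{l}=\Psi([0,1)\times B_{l})$, we can take $v\in B_{l}$ and $\rho<l^{2}$. Then $\Phi^{t}(y)=w\in V$, with $|t|\leq1+\Lambda l^{2}<2$ and $f(w)<l+\Lip(f)\Lambda l^{2}\leq2l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $T,\epsilon>0$, the set $C_{T,l}$ is covered by $\lceil T/\epsilon\rceil$ flow translates of $C_{\epsilon,l}$, so
\begin{equation}\label{union}
\mu(C_{T,l})\leq\lceil T/\epsilon\rceil\,\mu(C_{\epsilon,l}).
\end{equation}
Thus $\epsilon$ plays no role, and $d=\lim_{l\to0}\log\mu(C_{l})/\log l$. Since $\tau(x,B_{l})$ is monotone in $l$, it suffices to prove \eqref{law} along $l=2^{-j}$. Every positive power of $l$ is summable along this sequence.

\emph{Lower bound.} Let $s,\delta>0$ with $s+\delta<d$. For small $l$ we have $\mu(C_{l})\leq l^{s+\delta}$, so \eqref{union} gives
\begin{equation}\label{low}
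\mu\{\tau(\cdot,B_{l})<l^{-s}\}\leq2l^{\delta}.
\end{equation}
By the Borel--Cantelli lemma, the lower limit in \eqref{law} is almost everywhere at least $s$. Letting $s\to d$ settles the case $d>0$. If $d=0$, it is enough that $\tau(x,B_{l})\geq\tau(x,K)>0$ for $l\leq l_{0}$ and $x\notin K$. Indeed, each orbit crosses $V$ at isolated times, so $\mu(K)=\int\!\int_{0}^{1}1_{K}(\Phi^{t}x)\,dt\,d\mu=0$.

\emph{Upper bound.} We may assume $d<\infty$. Let $s>d$ and $\delta>0$. For small $l$ we have $\mu(C_{l})\geq l^{s}$. Apply Proposition \ref{miss} with
\[
A=C_{l},\qquad r=l^{2},\qquad L=l^{-\delta},\qquad N=\lceil l^{-s-\delta}\rceil.
\]
By \eqref{hit}, a point outside $E$ visits $B_{2l}$ at a time between $L-2>0$ and $NL+2\leq4l^{-s-2\delta}$. Therefore, for small $l$,
\begin{equation}\label{up}
\mu\{\tau(\cdot,B_{2l})>4l^{-s-2\delta}\}\leq l^{\delta}+4l^{-4-2s}\alpha(l^{-\delta})\leq2l^{\delta},
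\end{equation}
where the last step is superpolynomial decay. By the Borel--Cantelli lemma, the upper limit in \eqref{law} is almost everywhere at most $s+2\delta$. Let $s\to d$ and $\delta\to0$.
\end{proof}

\begin{remark}\label{other}
When $d>0$, the section is used only through \eqref{hit}. Hence \eqref{law} also holds for any family of open sets $B_{l}$, increasing with $l$, such that \eqref{hit} holds for small $l$ and $\log\mu(C_{l})/\log l\to d>0$.
\end{remark}

\begin{remark}
The existence of $d$ can be dropped. Estimate \eqref{low} holds at every small $l$ with $\mu(C_{l})\leq l^{s+\delta}$, and \eqref{up} holds at every small $l$ with $\mu(C_{l})\geq l^{s}$. For each pair of positive rationals $s,\delta$, apply the Borel--Cantelli lemma to these values of $l=2^{-j}$ only. It follows that, for almost every $x$, the quotients
\[
\frac{\log\tau(x,B_{l})}{-\log l}\qquad\text{and}\qquad\frac{\log\mu(C_{l})}{\log l}
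\]
have the same upper limit and the same lower limit.
\end{remark}

\begin{remark}\label{bounded}
For a section which is not closed, finite diameter cannot replace boundedness in the above sense. Take the geodesic flow of a closed hyperbolic surface and a small open transverse disc $\Sigma$, near which $\mu=dt\times\nu$. Let $F$ be the return map to $\Sigma$ and $R\in L^{1}(\nu)$ the return time. For large $j$, Rokhlin's lemma gives a tower for $F$ of height $4^{j}$ over a base of measure $8^{-j}$. Enlarge it to an open set $A_{j}\subset\Sigma$, adding measure at most $8^{-j}$. Then $\nu(A_{j})\asymp2^{-j}$ and $\nu(A_{j}\setminus FA_{j})\leq2\cdot8^{-j}$.

Let $V=\bigcup_{j}\Phi^{-2^{-j}}(A_{j})$ and $f=\dist(\cdot,\Sigma)$. Since $f\asymp2^{-j}$ on the $j$-th piece, $d=1$. On the other hand, for $A=\bigcup_{j\geq J}A_{j}$,
\[
\mu\{\tau(\cdot,A)<4^{J}\}\leq\int_{A}R\circ F^{-1}\,d\nu+4^{J}\nu(A\setminus FA)\longrightarrow0\qquad(J\to\infty).
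\]
For a suitable $J$ with $2^{-J}\asymp l$, a visit to $B_{l}$ is followed within unit time by a visit to $A$. So $\mu\{\tau(\cdot,B_{l})<cl^{-2}\}\to0$ for some $c>0$, and \eqref{law} fails.
\end{remark}

\section{Decay of correlations for the geodesic flow}\label{anosov}

To apply Section \ref{general} we need a rate of mixing, which we quote from \cite{Li}.

\begin{theorem}[Liverani]\label{liverani}
Let $\Phi^{t}$ be a $C^{4}$ contact Anosov flow on a compact connected manifold, and let $\mu$ be the normalized contact volume. For each $0<\beta<1$ there are $c_{1},c_{2}>0$ such that, for all $\beta$-H\"older functions $g,h$ and all $t\geq0$,
\[
\Big|\int (g\circ\Phi^{t})\,h\,d\mu-\int g\,d\mu\int h\,d\mu\Big|\leq c_{1}\|g\|_{\beta}\|h\|_{\beta}\,e^{-c_{2}t},
\]
where $\|\cdot\|_{\beta}$ is the H\"older norm.
\end{theorem}

From now on, $Y$ is a compact connected Riemannian manifold of dimension $n\geq2$ with negative sectional curvature. As in \cite{GN}, we assume the $C^{4}$ regularity required by Theorem \ref{liverani}. Let $M=T^{1}Y$ carry the Sasaki metric and the normalized Liouville measure $\mu$. Let $\pi:M\to Y$ be the projection and $\Phi^{t}$ the geodesic flow. This flow is contact and Anosov \cite{KH}, and its contact volume is $\mu$. Since the Lipschitz norm controls the H\"older norm, \eqref{decay} holds with an exponentially decaying $\alpha$.

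\section{Logarithm law for the geodesic flow}\label{geodesic}

The following statement combines Theorem 4.2 and Proposition 4.7 of \cite{GN}. It is proved there by constructing a transverse section and computing the Liouville form in flow box coordinates. Remark \ref{other} lets us work with the balls themselves.

\begin{theorem}\label{balls}
Fix $p\in Y$ and $q\in M$, and let
\[
U_{l}=\{x\in M:\dist(\pi x,p)<l\},\qquad\widetilde{U}_{l}=\{x\in M:\dist(x,q)<l\}.
\]
Then, for $\mu$-almost every $x$,
\[
\lim_{l\to0}\frac{\log\tau(x,U_{l})}{-\log l}=n-1,\qquad\lim_{l\to0}\frac{\log\tau(x,\widetilde{U}_{l})}{-\log l}=2n-2.
\]
\end{theorem}

Let $B_{l}$ stand for either family, and put $C_{l}=\{\tau(\cdot,B_{l})<1\}$. The map $\pi$ is $1$-Lipschitz. So in both cases $B_{l}=\{f<l\}$ for a $1$-Lipschitz function $f$, and $\pi(B_{l})$ has diameter at most $2l$. Fix $\epsilon\in(0,1)$ smaller than the injectivity radius of $Y$.

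\begin{lemma}\label{volume}
For $0<l<1$ we have $\epsilon\,\mu(B_{l})\leq2l\,\mu(C_{l})\leq3\mu(B_{2l})$.
\end{lemma}

\begin{proof}
A geodesic segment of length $\epsilon$ is minimizing. So during $[0,\epsilon]$ an orbit spends time at most $2l$ in $B_{l}$, and no time at all unless it starts in $C_{l}$. Orbits have unit speed in $M$, so during $[-1,2]$ an orbit starting in $C_{l}$ spends time at least $2l$ in $B_{2l}$. Integrate these two statements against the invariant measure $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
We have $\mu(U_{l})\asymp l^{n}$ and $\mu(\widetilde{U}_{l})\asymp l^{2n-1}$. By Lemma \ref{volume}, $\mu(C_{l})\asymp l^{n-1}$ in the first case and $\mu(C_{l})\asymp l^{2n-2}$ in the second.

It remains to check \eqref{hit}. The maps $\Phi^{t}$, $0\leq t\leq1$, have a common Lipschitz constant $\Lambda$. If $\dist(y,C_{l})<l^{2}$, choose $x$ and $t\in[0,1)$ with $\dist(x,y)<l^{2}$ and $f(\Phi^{t}x)<l$. Then $f(\Phi^{t}y)<l+\Lambda l^{2}\leq2l$ for small $l$. Now apply Remark \ref{other}.
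\end{proof}

Finally we invert the hitting time, as in \cite[Propositions 4.8 and 4.9]{GN}. The second formula below is Maucourant's law \cite{Ma}, in variable curvature.

\begin{proposition}
Fix $p\in Y$ and let $D_{t}(x)=\min_{0\leq s\leq t}\dist(p,\pi\Phi^{s}x)$. Then, for $\mu$-almost every $x$,
\[
\lim_{t\to\infty}\frac{-\log D_{t}(x)}{\log t}=\limsup_{t\to\infty}\frac{-\log\dist(p,\pi\Phi^{t}x)}{\log t}=\frac{1}{n-1}.
\]
\end{proposition}

\begin{proof}
Take $x$ as in Theorem \ref{balls}. For $t>0$, we have $D_{t}(x)<l$ exactly when $\tau(x,U_{l})<t$. For $l=t^{-a}$ with $a>0$, the theorem gives $\tau(x,U_{l})=t^{a(n-1)+o(1)}$. Hence, for large $t$, we have $D_{t}(x)<t^{-a}$ if $a<1/(n-1)$, and $D_{t}(x)\geq t^{-a}$ if $a>1/(n-1)$. This proves the first formula.

In particular $D_{t}(x)$ is positive and tends to $0$. So the inequality $\dist(p,\pi\Phi^{t}x)\geq D_{t}(x)$ is an equality for arbitrarily large $t$, and the second formula follows.
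\end{proof}

\end{document}
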